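\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{exm}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\wp}{{\widetilde p}}
\DeclareMathOperator{\rib}{rib}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\PGL}{PGL}

\title[Skew quantum Murnaghan-Nakayama rules]{The skew quantum Murnaghan-Nakayama rule with two ribbon sizes, and the classification of product rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka's skew quantum Murnaghan-Nakayama rule multiplies a skew Schur function by $\prod_i (1-qx_i)/(1-x_i)$, and each of its coefficients is a single product. We prove a rule of the same form for $\prod_i(1-qx_i^k)/(1-x_i^l)$, for all $k$ and $l$. We then find all power series $F$ such that the non-zero coefficients in the rule for $\prod_i F(x_i)$ lie in a finitely generated multiplicative group. Apart from our family, there are only quotients of quadratic polynomials in a power of the variable, and these come from the finite subgroups of $\PGL_2(\CC)$.
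\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing notation, which follows \cite{kon}. The conjugate of a partition $\lambda$ is $\lambda^c$, and $|\lambda/\mu|$ is the number of cells of the skew shape $\lambda/\mu$. A skew shape without a $2\times2$ block is a \emph{broken ribbon}. Its connected components are \emph{ribbons}, and $\rib(\lambda/\mu)$ counts them. A ribbon that meets $i+1$ rows and $j+1$ columns has \emph{height} $i$ and \emph{width} $j$. Adding these over the components gives $\hgt(\lambda/\mu)$ and $\wt(\lambda/\mu)$. The symmetric functions $m_\tau$, $e_r$, $h_r$, $s_{\lambda/\mu}$ are as in \cite{mcd}, and the \emph{quantum power sum} of degree $r\geq1$ is
$$\wp_r=\sum_{\tau\vdash r}(1-q)^{\ell(\tau)-1}m_\tau.$$

Konvalinka \cite{kon} proved the following theorem. It contains the skew Pieri rule \cite{amcn} and the skew Murnaghan-Nakayama rule of Assaf and McNamara as the cases $q=0$ and $q=1$.

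\begin{thm}[Skew quantum Murnaghan-Nakayama rule -- SQMNR]
Let $\mu\subseteq\lambda$ and $r\geq1$. Then
$$s_{\lambda/\mu}\cdot\wp_r=\sum(-1)^{|\mu/\mu^-|}(-q)^{\hgt(\lambda^+/\lambda)+\wt(\mu/\mu^-)}(1-q)^{\rib(\lambda^+/\lambda)+\rib(\mu/\mu^-)-1}s_{\lambda^+/\mu^-},$$
summed over broken ribbons $\lambda^+/\lambda$ and $\mu/\mu^-$ with $r$ cells in total.
\end{thm}

One part of SQMNR holds very generally. For $F(z)=\sum_r f_rz^r\in\CC[[z]]$ with $f_0=1$, put $f_r=0$ for $r<0$, let $h^F_r$ be the component of degree $r$ of $\prod_iF(x_i)$, and define
$$c_F(\nu/\lambda)=\det(f_{\nu_i-\lambda_j-i+j})_{1\leq i,j\leq\ell(\nu)}.$$
Then
\begin{equation}\label{general}
s_{\lambda/\mu}\cdot h_r^F=\sum_{|\lambda^+/\lambda|+|\mu/\mu^-|=r}(-1)^{|\mu/\mu^-|}\,c_F(\lambda^+/\lambda)\,c_F((\mu/\mu^-)^c)\,s_{\lambda^+/\mu^-}.
\end{equation}
Identities of this kind are known for dual pairs of Hopf algebras by work of Lam, Lauve and Sottile \cite{lls} and of Jing and Liu \cite{jl}. See also \cite{kl,war} for Hall-Littlewood and Macdonald functions. The other part of SQMNR is that for $F=(1-qz)/(1-z)$ every determinant in \eqref{general} is a single product. Jing and Liu \cite{jl} give such explicit skew rules also for $F=1/(1-z^l)$ and $F=(1-z^k)/(1-z)$. The last section of \cite{kon} asks for further cases in which the coefficients of a skew rule have a simple form. For rules of type \eqref{general} with coefficients in product form, we give a complete answer.

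\medskip

Fix positive integers $k,l$, and write $k'=k/\gcd(k,l)$, $l'=l/\gcd(k,l)$. Define $p_r^{k,l}$, homogeneous of degree $r$, by
$$\sum_{r\geq0}p_r^{k,l}=\prod_i\frac{1-qx_i^k}{1-x_i^l}.$$

The \emph{beads} of a partition $\lambda$ are the integers $\lambda_i-i$, $i\geq1$, and the other integers are its \emph{gaps}. We call $\nu/\kappa$ a \emph{vertical $k$-strip} if the beads of $\kappa$ arise from those of $\nu$ by decreasing finitely many of them by $k$. We call $\kappa/\lambda$ a \emph{horizontal $l$-strip} if the gaps of $\kappa$ arise from those of $\lambda$ by decreasing finitely many of them by $l$. Making the moves one at a time, from left to right, cuts the strip into ribbons of size $k$ or $l$. The height of each ribbon is the number of beads jumped over, and its width is the number of gaps jumped over.

A \emph{splitting} of $\nu/\lambda$ is a partition $\kappa$ such that $\kappa/\lambda$ is a horizontal $l$-strip and $\nu/\kappa$ is a vertical $k$-strip. Its sign $\sgn(\kappa)$ is $-1$ raised to the total height of the ribbons in both strips. We say that $\nu/\lambda$ is a \emph{broken $(k,l)$-ribbon} if it has a splitting, and exactly one splitting $\kappa$ of maximal size. In this case, put
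$$\br_{k,l}(\nu/\lambda)=\sgn(\kappa)\,(-q)^{|\nu/\kappa|/k}\,(1-q^{l'})^{\rib_{k,l}(\nu/\lambda)}.$$
Here $\rib_{k,l}(\nu/\lambda)$ is the number of cycles of the multigraph $\Gamma(\nu/\lambda)$ on $\Z$ that has a \emph{$k$-edge} $\{x-k,x\}$ for every bead $x$ of $\nu$ and an \emph{$l$-edge} $\{y-l,y\}$ for every gap $y$ of $\lambda$. (We distinguish the two kinds of edges even if $k=l$.) We will see that $2^{\rib_{k,l}(\nu/\lambda)}$ is the number of splittings.

\medskip

Our first result extends SQMNR to all $k$ and $l$.

\begin{thm}[$(k,l)$-SQMNR]\label{main}
Let $\mu\subseteq\lambda$, $r\geq0$ and $k,l\geq1$. Then
$$s_{\lambda/\mu}\cdot p_r^{k,l}=\sum(-1)^{|\mu/\mu^-|}\br_{k,l}(\lambda^+/\lambda)\br_{k,l}((\mu/\mu^-)^c)\,s_{\lambda^+/\mu^-},$$
summed over broken $(k,l)$-ribbons $\lambda^+/\lambda$ and $(\mu/\mu^-)^c$ with $r$ cells in total.
\end{thm}

\begin{exm}
Take $k=2$, $l=3$. The shape $222$ has the two splittings $222$ and $\emptyset$, and the only cycle of $\Gamma(222)$ has vertices $-3,-1,1,-2,0$. So $\br_{2,3}(222)=1-q^3$.

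For $k=2$, $l=1$, a horizontal domino has weight $1-q$, a vertical domino has weight $q$, and one cell or two non-adjacent cells have weight $1$. Therefore
\begin{align*}
s_{322/11}\cdot p_2^{2,1}={}&(1-q)(s_{522/11}+s_{3222/11}+s_{322})+q(s_{333/11}+s_{32211/11})\\
&+s_{432/11}+s_{4221/11}+s_{3321/11}-s_{422/1}-s_{332/1}-s_{3221/1}.
\end{align*}
\end{exm}

Here are some special cases of the theorem.
\begin{itemize}
\item $k=l=1$: we have $p_r^{1,1}=(1-q)\wp_r$ for $r\geq1$. A splitting cuts a shape into a horizontal and a vertical strip. As observed in \cite[\S3]{kon}, this is possible exactly for broken ribbons, and only the northeast cell of each ribbon can go into either strip. Hence $\br_{1,1}=(-q)^{\hgt}(1-q)^{\rib}$, and we recover SQMNR.
\item $k=l$: we have $p_{kr}^{k,k}=(1-q)\wp_r(x_1^k,x_2^k,\ldots)$, so we get a plethystic version of SQMNR.
\item $q=0$: this is the skew plethystic Murnaghan-Nakayama rule of \cite{jl}.
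\item $l=1$, $q=1$: now $p_r^{k,1}$ is a Petrie symmetric function. We get Grinberg's Pieri-like rule \cite{gri}, whose coefficients were interpreted in \cite{jjl,weks}, and its skew version \cite{jl}.
\end{itemize}

\medskip

Our second result says how far SQMNR can be extended. We say that $F$ \emph{has a product rule} if all non-zero numbers $c_F(\nu/\lambda)$ lie in a finitely generated subgroup of $\CC^*$. In other words, each non-zero coefficient in \eqref{general} is a product of integer powers of finitely many fixed factors. In SQMNR these are $-1$, $q$ and $1-q$; an indeterminate may be regarded as a transcendental number. The notion does not depend on the choice of a skew expansion, because for $\mu=\emptyset$ the $c_F(\nu/\lambda)$ are coefficients in the Schur basis.

\begin{thm}[Classification of product rules]\label{class}
A series $F\in1+z\CC[[z]]$ has a product rule if and only if it is of one of the following types:
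\begin{enumerate}
\item[(I)] $F=\dfrac{1-az^k}{1-bz^l}$, where $a,b\in\CC$ and $k,l\geq1$;
\item[(II)] $F=\dfrac{1+a_1z^d+a_2z^{2d}}{1+b_1z^d+b_2z^{2d}}$, where $d\geq1$ and the invertible matrices among
\begin{equation}\label{companion}
A=\begin{pmatrix}0&-b_2\\1&-b_1\end{pmatrix},\qquad B=\begin{pmatrix}0&-a_2\\1&-a_1\end{pmatrix}
\end{equation}
generate a finite subgroup of $\PGL_2(\CC)$.
\end{enumerate}
\end{thm}

Note that $F$ is not assumed to be rational, or even convergent. For type (II), the factors are described in the proof of Proposition \ref{two}. This type cannot supply anything new if we allow only the factors of SQMNR.

\begin{cor}\label{near}
Let $q$ be transcendental. If every non-zero $c_F(\nu/\lambda)$ equals $\pm q^i(1-q)^j$ for some $i,j\in\Z$, then $F$ is of type {\rm(I)}.
\end{cor}

We proceed in the following order. Section \ref{rule} proves Theorem \ref{main}. Section \ref{rational} shows that a series with a product rule is rational. Sections \ref{transfer} and \ref{three} treat rational series of degree two and of higher degree, which completes the proofs of Theorem \ref{class} and Corollary \ref{near}. Section \ref{final} contains an icosahedral example and a comment on scope.

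\section{A proof of the rule with two ribbon sizes}\label{rule}

Let us first recall why \eqref{general} holds. The skew Cauchy identity \cite[I.5, Example 26]{mcd} reads
$$\sum_{\lambda^+}s_{\lambda^+/\mu^-}(x)s_{\lambda^+/\lambda}(y)=\Big(\sum_\tau m_\tau(x)h_\tau(y)\Big)\sum_\sigma s_{\lambda/\sigma}(x)s_{\mu^-/\sigma}(y).$$
Multiply by $(-1)^{|\mu/\mu^-|}s_{(\mu/\mu^-)^c}(y)$, sum over $\mu^-$, and use the antipode identity
$$\sum_{\mu^-}(-1)^{|\mu/\mu^-|}s_{(\mu/\mu^-)^c}\,s_{\mu^-/\sigma}=\delta_{\mu\sigma}.$$
The specialization $h_r(y)\mapsto f_r$ sends $s_{\nu/\lambda}(y)$ to $c_F(\nu/\lambda)$ by the Jacobi-Trudi identity, and \eqref{general} follows. So Theorem \ref{main} is a consequence of the next statement.

\begin{prop}\label{coef}
Let $F=(1-qz^k)/(1-z^l)$. Then $c_F(\nu/\lambda)=\br_{k,l}(\nu/\lambda)$ if $\nu/\lambda$ is a broken $(k,l)$-ribbon, and $c_F(\nu/\lambda)=0$ otherwise.
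\end{prop}

The proof develops the decomposition into two strips from \cite[\S3]{kon}. For Petrie functions, tilings by $k$-ribbons and a horizontal strip appear in \cite{jjl}, and orientations of a graph are studied in \cite{weks}. Weighting cycles by their winding around a cylinder is familiar from cycle-rooted spanning forests \cite{ken}.

\begin{proof}
The plethystic Murnaghan-Nakayama rule \cite{dlt} says that $s_\lambda\cdot h_j(x_1^l,x_2^l,\ldots)$ is the sum of $\pm s_\kappa$ over horizontal $l$-strips $\kappa/\lambda$ with $j$ ribbons. Its conjugate says that $s_\kappa\cdot e_i(x_1^k,x_2^k,\ldots)$ is the sum of $\pm s_\nu$ over vertical $k$-strips $\nu/\kappa$ with $i$ ribbons. In both, the sign is $-1$ raised to the total height. Since $c_F(\nu/\lambda)$ is the coefficient of $s_\nu$ in $s_\lambda\prod F(x_i)$, we get
\begin{equation}\label{split}
c_F(\nu/\lambda)=\sum_\kappa\sgn(\kappa)(-q)^{|\nu/\kappa|/k},
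\end{equation}
summed over the splittings. We may assume that there is at least one.

\medskip

Call an orientation of $\Gamma=\Gamma(\nu/\lambda)$ \emph{admissible} if every vertex is the head of exactly one edge, and only finitely many edges point to the left. Splittings are in bijection with admissible orientations. Indeed, let the edge of a bead of $\nu$ or a gap of $\lambda$ point to the left exactly when that bead or gap is moved. The heads of the $k$-edges are then the beads of $\kappa$, and the heads of the $l$-edges are its gaps.

In an admissible orientation every cycle of $\Gamma$ is directed, because its edges have distinct heads. A cycle is recovered from any of its vertices by following edges backwards, so distinct cycles are disjoint. Each contains an edge pointing to the left, so there are finitely many. The edges on which two admissible orientations differ form a finite graph with equal in- and out-degrees, hence a union of cycles. Consequently, all admissible orientations arise from one of them by reversing an arbitrary set of cycles.

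\medskip

Suppose that $i$ of the $k$-edges and $j$ of the $l$-edges point to the left, so that $|\nu/\kappa|=ki$ and $|\kappa/\lambda|=lj$. List the $k$-edges before the $l$-edges, and order each kind by right endpoints. An \emph{inversion} is a pair of edges whose heads are in the opposite order. Modulo $2$, the number of inversions among $k$-edges is the total height of the ribbons of $\nu/\kappa$. Among $l$-edges it is the total width of the ribbons of $\kappa/\lambda$, which is $(l-1)j$ minus their total height. The remaining inversions are the pairs of a bead and a smaller gap of $\kappa$, and there are $|\kappa|=|\lambda|+lj$ of those. If $\mathrm{inv}$ is the total number, the term of $\kappa$ in \eqref{split} is therefore
$$(-1)^{|\lambda|+\mathrm{inv}+i+j}q^i.$$
Reversing a cycle of length $m$ permutes $m$ heads cyclically. Modulo $2$, this changes $\mathrm{inv}$ by $m-1$ and $i+j$ by $m$. So the term is multiplied by $-q^{\Delta i}$, where $\Delta i$ and $\Delta j$ denote the changes in $i$ and $j$.

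\medskip

The numbers $\Delta i$ and $\Delta j$ are the net numbers of steps to the right that the cycle makes along $k$-edges and $l$-edges. Hence $k\Delta i+l\Delta j=0$, and $(\Delta i,\Delta j)=w(l',-k')$ for an integer $w$. Let $x$ be a vertex of the cycle. The map $(s,t)\mapsto x+ks+lt$ identifies the component of $x$ with a subgraph of the square grid on the cylinder $\mathbb R^2/\Z(l',-k')$. The cycle becomes a simple closed curve with winding number $w$, so $w\in\{0,1,-1\}$.

If some cycle has $w=0$, reversing it is a sign-reversing involution on \eqref{split} that preserves $|\kappa|$. Then the sum is $0$, and $\nu/\lambda$ is not a broken $(k,l)$-ribbon. Otherwise, there is exactly one way to orient the cycles so that $i$ is minimal, i.e.\ so that $|\kappa|$ is maximal. Starting from it, each reversal multiplies the term by $-q^{l'}$. The sum is then $\br_{k,l}(\nu/\lambda)$.
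\end{proof}

\section{Series with a product rule are rational}\label{rational}

Up to sign, the non-zero minors of the Toeplitz matrix $T_F=(f_{x-y})_{x,y\in\Z}$ are the non-zero numbers $c_F(\nu/\lambda)$. If $F$ has a product rule, then so do
\begin{equation}\label{ops}
F(cz),\qquad 1/F(z),\qquad F(z^d),\qquad\sum_rf_{dr}z^r\qquad(c\neq0,\ d\geq1).
\end{equation}
Indeed, the first two have coefficients $c^{|\nu/\lambda|}c_F(\nu/\lambda)$ and $\pm c_F((\nu/\lambda)^c)$. The matrix of the third is a direct sum of copies of $T_F$, and that of the fourth is a submatrix of $T_F$. In particular, Proposition \ref{coef} shows that every series of type (I) has a product rule.

Whenever $F$ has a product rule, $G\subset\CC^*$ denotes a finitely generated group, with $-1\in G$, such that all minors of $T_F$ lie in $G_0=G\cup\{0\}$. Besides Ramsey's theorem, we use the following two results.

\begin{thm}[Lang \cite{lang}]\label{unit}
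If $G\subset\CC^*$ is a finitely generated group and $\alpha,\beta\in\CC^*$, then $\alpha x+\beta y=1$ has finitely many solutions $x,y\in G\cup\{0\}$.
\end{thm}

Thus $G_0$ contains no infinite arithmetic progression with non-zero difference.

\begin{thm}[Growth rate theorem \cite{gkw}]\label{growth}
Let $\mathcal M$ be a minor-closed class of matroids. Assume that $\mathcal M$ does not contain all simple matroids of rank $2$, and that there is no finite field all of whose representable matroids are in $\mathcal M$. Then there is a constant $c$ such that every simple matroid of rank $r$ in $\mathcal M$ has at most $cr^2$ elements.
\end{thm}

In the rest of this section, $F$ has a product rule. As is usual for matrices over partial fields \cite{sw}, we pass to a finite field. The subring of $\CC$ generated by $G$ is finitely generated, so its quotient $\F$ by a maximal ideal is a finite field. Write $\bar f(x)$ and $\bar T$ for the reductions of $f_x$ and $T_F$. Since the elements of $G$ are units,
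\begin{equation}\label{lift}
\text{an element of $G_0$ is zero if and only if its reduction is zero.}
\end{equation}
Hence each finite submatrix of $T_F$ has the same rank as its reduction.

Theorem \ref{growth} applies to the class of matroids representable over both $\F$ and $\CC$, since long lines are not representable over $\F$ and finite projective planes are not representable over $\CC$. This class contains the matroid on the rows of any finite submatrix of $\bar T$, and all its minors. Since a line through the origin contains only $|\F|$ vectors, we obtain the following.
\begin{itemize}
\item[($*$)] Let $t$ be large enough. Take a finite submatrix of $\bar T$, and consider its rows modulo the span of some (possibly none) of them. Then there are no $t^3$ distinct images of rows in a subspace of dimension $3t$.
\end{itemize}

\begin{lemma}\label{stretch}
There is an $N\geq1$ such that $\bar f(x)=\bar f(x-N)$ holds on arbitrarily long intervals of positive integers $x$.
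\end{lemma}
\begin{proof}
Ramsey's theorem gives infinite sets $M_1\supseteq M_2\supseteq\cdots$ of positive integers and a function $\psi\colon\Z\to\F$ such that
$$\bar f(m'-m+x)=\psi(x)\qquad\text{for $m<m'$ in $M_L$ and $|x|\leq L$.}$$
If $\psi$ is periodic or has arbitrarily long runs of zeros, we are done. Assume that neither is the case.

Every sufficiently long interval then contains two points where $\psi$ has the same non-zero value. Among the intervals of one such length, two carry the same sequence of values. So there are $x_1\neq x_2$ and $y_1\neq y_2$ for which the four values $\psi(x_i-y_j)$ are equal and non-zero. As $\psi$ is not periodic, there are $x_0,y_0$ with
$$\psi(x_1-y_0)\neq\psi(x_2-y_0),\qquad\psi(x_0-y_1)\neq\psi(x_0-y_2).$$
Extend the notation by $x_{i+2}=x_i$ and $y_{i+2}=y_i$ for $i\geq1$, and let $L$ bound all $|x_i-y_j|$. For a large $n$, choose elements
$$c_0<c_1<r_1<c_2<r_2<\cdots<c_n<r_n<r_0$$
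of $M_L$ that are more than $2L$ apart. Let $(t_{ij})_{0\leq i,j\leq n}$ be the submatrix of $T_F$ with rows $r_i+x_i$ and columns $c_j+y_j$. Then $t_{ij}=0$ for $1\leq i<j$, and every other $t_{ij}$ reduces to $\psi(x_i-y_j)$.

Divide each row $i\geq1$ by its entry in column $1$, and then each column $j\geq1$ by its entry in row $n$. All minors stay in $G_0$. The row divisors all have the same reduction, and the column divisors reduce to $1$. In the new matrix, write $\xi_i=t_{i0}$ and $\eta_j=t_{0j}$ for $i,j\geq1$. The numbers
$$1-t_{ij}\quad(1\leq j\leq i),\qquad\xi_i-\xi_{i'},\qquad\eta_j-\eta_{j'}$$
are zero or, up to sign, $2\times2$ minors. By \eqref{lift}, $t_{ij}=1$ for $1\leq j\leq i$. Likewise, $\xi_i$ and $\eta_i$ depend only on the parity of $i$, and $\delta=-(\xi_2-\xi_1)(\eta_2-\eta_1)$ lies in $G$.

The principal minor on the indices $0,\ldots,m$ is
$$\Delta_m=t_{00}-\eta_1\xi_1-\sum_{j=2}^m\eta_j(\xi_j-\xi_{j-1}),$$
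so $\Delta_{m+2}-\Delta_m=\delta$ for $m\geq1$. The pairs $(\Delta_{m+2}/\delta,\Delta_m/\delta)$ with odd $m\leq n-2$ are distinct solutions of $x-y=1$ in $G_0$. For large $n$ this contradicts Theorem \ref{unit}.
\end{proof}

\begin{lemma}\label{periodic}
With $N$ as in Lemma \ref{stretch}, we have $\bar f(x)=\bar f(x-N)$ for all large $x$.
\end{lemma}
\begin{proof}
Suppose not, and consider the first failure after each of the long intervals. For infinitely many lengths, these failures $x$ have the same residue $s\in[0,N)$ modulo $N$ and the same values $\gamma=\bar f(x)$ and $\beta=\bar f(x-N)$, where $\gamma\neq\beta$. So we can successively choose positive multiples $n_1,n_2,\ldots$ of $N$ with $n_j>s+n_1+\cdots+n_{j-1}$ and
$$\bar f(s+n_j)=\gamma,\qquad\bar f(s+n_j-x)=\beta\quad\text{if $N\mid x$ and $0<x\leq n_1+\cdots+n_{j-1}$}.$$
The \emph{type} of a signed sum $\sigma=\pm n_{j_1}\pm n_{j_2}\pm\cdots$, with $j_1>j_2>\cdots$, is its word of signs. By Ramsey's theorem, we may pass to a subsequence so that $\bar f(s+\sigma)$ depends only on the type $w$ of $\sigma$, provided $w$ has length at most $7$. Denote this value by $[w]$. By construction,
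$$[+]=\gamma,\qquad[{-}\cdots]=0,\qquad[{+}{-}\cdots]=\beta.$$
We contradict ($*$) in each of two cases.

\medskip

\emph{Case 1: $[w]\neq[w{-}{+}]$ for some $w$ of length at most $5$ with at least two plus signs.} Then $w$ cannot begin with $-$ or with ${+}{-}$, so $w={+}{+}w_3$ for a word $w_3$. Since the two values differ, there are $w_1,w_2\in\{w_3,\ w_3{-}{+}\}$ with $[{+}{+}w_1]\neq0$ and $[{+}{+}w_2]\neq\beta$.

Take sets of indices $I>J>K$, each of size $t$, leaving room between $J$ and $K$ and below $K$. Fix signed sums $\sigma_1,\sigma_2$ of types $w_1,w_2$ with indices below $K$, and $\sigma_3$ of type $w_3$ with indices between $J$ and $K$. Consider the submatrix of $\bar T$ with the $t^3$ rows $s+n_i+n_j+n_k$ and the $3t$ columns $n_{i'}-\sigma_1$, $n_{j'}-\sigma_2$, $n_{k'}-\sigma_3$, where $i,i'\in I$, $j,j'\in J$ and $k,k'\in K$. Row $(i,j,k)$ has the following entries:
\begin{itemize}
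\item in column $n_{i'}-\sigma_1$, it has $[{+}{+}w_1]$ if $i'=i$, and $0$ if $i'>i$;
\item in column $n_{j'}-\sigma_2$, it has $[{+}{+}w_2]$ if $j'=j$, and $\beta$ if $j'>j$;
\item in column $n_{k'}-\sigma_3$, it has $[w]$ if $k'=k$, and $[w{-}{+}]$ if $k'>k$.
\end{itemize}
If two triples differ in some coordinate, the column of the larger index tells the rows apart. So we have $t^3$ distinct rows in $\F^{3t}$, contrary to ($*$).

\medskip

\emph{Case 2: $[w]=[w{-}{+}]$ for all such $w$.} Write $n_E=\sum_{j\in E}n_j$. Let $E$ run over a finite family of $3$-sets and $D$ over a finite family of $2$-sets, all with elements larger than $3$. Consider the rows $s+n_E+n_1$, $s+n_E+n_2$ and the columns $n_D+n_2$, $n_D+n_3$ of $\bar T$. If $w$ is the type of $n_E-n_D$, the block belonging to $(E,D)$ is
$$\begin{pmatrix}{[w{-}{+}]}&{[w{-}{+}]}\\ {[w]}&{[w{-}{+}]}\end{pmatrix}.$$
It is constant if $D\not\subset E$. If $D\subset E$, its lower left entry is $\gamma$ and the others are $\beta$. So the two rows of $E$ have the form $(\rho_E,\rho_E)$ and $(\rho_E+(\gamma-\beta)\chi_E,\rho_E)$, where $\chi_E=\sum_{D\subset E}\varepsilon_D$ and the $\varepsilon_D$ are unit vectors. Modulo all the first rows, the second rows satisfy exactly the same linear relations as the vectors $\chi_E$.

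Take disjoint sets $I,J,K$ of size $t$ and three more indices $a,b,c$. With $i\in I$, $j\in J$, $k\in K$, use the $2$-sets $ij$, $jk$, $ki$, $ia$, $jb$, $kc$ and the $3$-sets $ijk$, $ija$, $jkb$, $kic$. Modulo all
$$\chi_{ija}=\varepsilon_{ij}+\varepsilon_{ia},\qquad\chi_{jkb}=\varepsilon_{jk}+\varepsilon_{jb},\qquad\chi_{kic}=\varepsilon_{ki}+\varepsilon_{kc},$$
the $3t$ vectors $\varepsilon_{ia},\varepsilon_{jb},\varepsilon_{kc}$ form a basis, and $\chi_{ijk}\equiv-\varepsilon_{ia}-\varepsilon_{jb}-\varepsilon_{kc}$. These $t^3$ vectors are distinct, again contrary to ($*$).
\end{proof}

\begin{prop}\label{rat}
A series $F$ with a product rule is rational. If $F=P/Q$ in lowest terms, then each of $P$ and $Q$ divides a polynomial of the form $1-\tau z^N$. In particular, the roots of $P$ are simple and have the same modulus.
\end{prop}
\begin{proof}
By Lemma \ref{periodic} and \eqref{lift}, for large $x,y$ we have $f_{x+N}f_y-f_xf_{y+N}=0$, and $f_{x+N}=0$ if and only if $f_x=0$. So there is $\tau\neq0$ with $f_{x+N}=\tau f_x$ for large $x$, and $(1-\tau z^N)F$ is a polynomial. The claim about $P$ follows by applying this to $1/F$.
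\end{proof}

Call $F$ \emph{reduced} if it is not a series in $z^d$ for any $d>1$, and $F=P/Q$ in lowest terms with $P(0)=Q(0)=1$ and $\deg P\leq\deg Q$. Its \emph{degree} is $n=\deg Q$. Types (I) and (II) are closed under $F\mapsto1/F$ and $z\mapsto z^d$. By \eqref{ops} and Proposition \ref{rat}, it is enough to prove the ``only if'' part of Theorem \ref{class} for reduced series. Those of degree $1$ are of type (I), as is $F=1$.

\section{Transfer operators and series of degree two}\label{transfer}

Let $V$ be a finite-dimensional vector space, and suppose that $A\in\mathrm{End}(V)$, $u\in V$ and $\theta\in V^*$ satisfy
\begin{equation}\label{real}
f_r=\theta A^{r-1}u\qquad(r\geq1).
\end{equation}
Put $B=A-u\theta$. Extend $A$ and $B$ multiplicatively to the exterior algebra $\bigwedge V$, let $\iota_\theta$ be contraction with $\theta$, and define
$$C\omega=u\wedge A\omega,\qquad D\omega=A\iota_\theta\omega.$$
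The next lemma is the usual transfer matrix computation.

\begin{lemma}\label{word}
Let $X,Y\subseteq\{1,\ldots,m\}$ have equal size. Let $M_t$ be $A$, $B$, $C$ or $D$ according as $t$ lies in neither set, in both, only in $Y$, or only in $X$. Then
$$\det(f_{x-y})_{x\in X,y\in Y}=\pm M_m\cdots M_1(1).$$
\end{lemma}
\begin{proof}
Let $\varepsilon_1,\ldots,\varepsilon_m$ be the standard basis of $\CC^m$. Define $L_t$ on $V\oplus\CC^m$ by $v\mapsto Av+\theta(v)\varepsilon_t$, $\varepsilon_t\mapsto u+\varepsilon_t$, and $\varepsilon_s\mapsto\varepsilon_s$ for $s\neq t$. The coefficient of $\varepsilon_x$ in $L_m\cdots L_1\varepsilon_y$ is $f_{x-y}$. So the determinant is the coefficient of $\bigwedge_{x\in X}\varepsilon_x$ in the image of $\bigwedge_{y\in Y}\varepsilon_y$. For $\omega\in\bigwedge V$,
$$L_t\omega=A\omega+\varepsilon_t\wedge D\omega,\qquad L_t(\varepsilon_t\wedge\omega)=(u+\varepsilon_t)\wedge B\omega=C\omega+\varepsilon_t\wedge B\omega.$$
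Only $L_t$ can create or remove the factor $\varepsilon_t$, so $X$ and $Y$ select one term at each step.
\end{proof}

Thus all minors of $T_F$ lie in $G_0$ if and only if every word in $A,B,C,D$ with equally many letters $C$ and $D$ sends $1$ into $G_0$.

\medskip

Now let $F=(1+a_1z+a_2z^2)/(1+b_1z+b_2z^2)$. Take $V=\CC^2$, the matrices \eqref{companion}, $u=(a_2-b_2,a_1-b_1)^{T}$ and $\theta=(0,1)$. Then $B=A-u\theta$, and \eqref{real} holds because
$$1+z\theta(1-zA)^{-1}u=\frac{\det(1-zB)}{\det(1-zA)}=F.$$

\begin{prop}\label{two}
Every series of type {\rm(II)} has a product rule. Conversely, if a reduced series of degree $2$ has a product rule, then the invertible ones among its matrices $A,B$ generate a finite subgroup of $\PGL_2(\CC)$.
\end{prop}
\begin{proof}
For the first claim we may take $d=1$. Consider the lines among the subspaces $\CC u$, $A(\ker\theta)$, $AV$ and $BV$, together with their images under the finite group. Choose a non-zero vector on each of these finitely many lines, and add $1\in\bigwedge^0V$ and a non-zero element of $\bigwedge^2V$. Each of $A,B,C,D$ maps each chosen vector to a multiple of a chosen vector. By Lemma \ref{word}, every minor of $T_F$ is, up to sign, a product of these finitely many multipliers.

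For the converse, Proposition \ref{rat} shows that $A$ has finite order in $\PGL_2(\CC)$, and so does $B$ if it is invertible. We are done if $B$ is singular. Otherwise, the monoid $\mathcal H$ generated by $A$ and $B$ maps onto a subgroup $H$ of $\PGL_2(\CC)$.

The vectors $u$ and $Au$ are independent, since $F$ would otherwise have degree at most $1$. So neither $A$ nor $B$ fixes $\CC u$. If $\mathcal Hu$ lay on only two lines, both matrices would swap them and have trace $0$, and $F$ would be a series in $z^2$. Hence $\mathcal Hu$ meets at least three lines. In the same way, $\theta\mathcal H$ contains three pairwise independent functionals $m_1,m_2,m_3$.

Write $m_3=\alpha m_1+\beta m_2$. By Lemma \ref{word}, each $m_i$ maps $\mathcal Hu$ into $G_0$. By Theorem \ref{unit}, the pair $(m_1/m_3,m_2/m_3)$ takes finitely many values on $\mathcal Hu\setminus\ker m_3$, so $\mathcal Hu$ lies on finitely many lines. There are at least three of them, so $H$ permutes them faithfully and is finite.
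\end{proof}

\section{Series of degree at least three}\label{three}

The following proposition completes the proof of Theorem \ref{class}.

\begin{prop}\label{high}
A reduced series of degree $n\geq3$ with a product rule is of type {\rm(I)}.
\end{prop}

Let $F$ be such a series. By Proposition \ref{rat}, after rescaling $z$ we have
$$f_r=g(r)\quad(r\geq1),\qquad g(x)=\sum_{t=1}^nc_t\zeta_t^x,$$
where all $c_t$ are non-zero and $\zeta_1=1,\zeta_2,\ldots,\zeta_n$ are distinct roots of unity. From now on, $N$ is the order of the group they generate, and $S\subseteq\Z/N$ is the support of $g$.

Give $V=\CC^n$ the non-degenerate form $\langle v,w\rangle=\sum c_tv^{(t)}w^{(t)}$, and put $v_x=(\zeta_1^x,\ldots,\zeta_n^x)$ for $x\in\Z/N$. These vectors span $V$, no two are proportional, and $\langle v_x,v_y\rangle=g(x+y)$. Equation \eqref{real} holds with $A=\mathrm{diag}(\zeta_1,\ldots,\zeta_n)$, $u=v_1$ and $\theta=\langle v_0,\cdot\rangle$. Since $A^N=1$, the words in $A,C,D$ include $A^{-1}$, exterior multiplication by any $v_x$, and contraction with any $\langle v_y,\cdot\rangle$.

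We have $0\in S$. Otherwise, for $x\in S$, the numbers $\langle v_x,(A^{-1}B)^tv_x\rangle=g(2x)-t\,g(x)^2$, $t\geq0$, would be an infinite arithmetic progression in $G_0$. As $F$ is reduced, it follows that the differences of elements of $S$ generate $\Z/N$. In particular, $|S|\geq2$.

\medskip

Call $E\subseteq\Z/N$ \emph{collinear} if the vectors $v_x$, $x\in E$, span a space of dimension at most $2$. Translations preserve this property, because $Av_x=v_{x+1}$.

\begin{lemma}\label{coset}
Let $E$ be collinear with $|E|\geq3$, and let $H$ be the subgroup generated by its differences. Then every coset of $H$ is collinear. In particular, $S$ is not collinear if $|S|\geq3$.
\end{lemma}
\begin{proof}
We may assume $0\in E$. Fix another $y\in E$. For every further $x\in E$ we have $v_x=\alpha v_0+\beta v_y$ with $\alpha\beta\neq0$, that is, $\zeta_t^x=\alpha+\beta\zeta_t^y$ for all $t$. So $\zeta_t^y$ lies on the two distinct circles $|z|=1$ and $|\alpha+\beta z|=1$, and it takes at most two values as $t$ varies. It determines $\zeta_t^x$ for all $x\in E$, hence for all $x\in H$. The matrix $(\zeta_t^x)_{t,\,x\in H}$ therefore has rank at most $2$. The last claim holds because $\Z/N$ is not collinear.
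\end{proof}

For $s\in S$, write $S'=(S-s)\setminus\{0\}$, and consider the symmetric matrix
$$a_{ij}=\frac{g(s)\,g(s+i+j)}{g(s+i)\,g(s+j)}\qquad(i,j\in S').$$

\begin{lemma}\label{local}
Assume $|S|\geq3$.
\begin{enumerate}
\item[(a)] For every $s\in S$, each $a_{ij}$ is zero or a root of unity other than $1$.
\item[(b)] For every $h\neq0$, the set $S\cap(S-h)$ is collinear.
\item[(c)] For every $s\in S$, the matrix $(a_{ij})$ has no zero $2\times2$ submatrix.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g(x+y)\neq0$, then exterior multiplication by $v_x$, followed by contraction with $\langle v_y,\cdot\rangle$, acts on $V$ as $g(x+y)$ times the projection along $v_x$ onto $v_y^\perp$. Note that $g(x+y)\in G$. Fix $s\in S$, put $W=v_s^\perp$, and let $\mathcal V$ be the set of vectors in $W$ that arise from some $v_x$ by a sequence of such projections. Then $\mathcal V$ spans $W$, and $\langle v_y,\mathcal V\rangle\subseteq G_0$ for all $y$ by Lemma \ref{word}. Hence $\mathcal V$ contains no infinite arithmetic progression with non-zero difference.

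For $i\in S'\cup\{0\}$, define
$$r_i=\frac{v_i}{g(s+i)},\qquad m_i=\frac{g(s)}{g(s+i)}\langle v_{s+i},\cdot\rangle.$$
Then $m_0(r_i)=m_i(r_0)=1$. For $i,j\in S'$, the vector $u_j=r_j-r_0$ is a non-zero element of $W$, and $m_i(u_j)=a_{ij}-1$. Project $v\in W$ along $r_0$ onto $\ker m_i$, and then along $r_j$ back onto $W$. The result is
$$\tau_{ij}v=v+m_i(v)u_j,$$
so $\tau_{ij}$ preserves $\mathcal V$. If $a_{ij}=1$, then $\tau_{ij}^tv=v+t\,m_i(v)u_j$. This is impossible, since $m_i$ does not vanish on $W$. So $a_{ij}\neq1$.

\medskip

Take $i,i',j\in S'$ such that $\{s,s+i,s+i'\}$ is not collinear. Then $m_i$ and $m_{i'}$ are independent on $W$, so
$$\delta=\frac{m_i}{a_{ij}-1}-\frac{m_{i'}}{a_{i'j}-1}$$
is non-zero at some $v\in\mathcal V$. On the affine line $\mathcal L=v+\CC u_j$, the function $\delta$ is a non-zero constant, and each of $m_i,m_{i'}$ is a coordinate. By Theorem \ref{unit}, $\mathcal V\cap\mathcal L$ is finite.

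The map $\tau_{ij}$ acts on $\mathcal L$ by multiplying the coordinate $m_i$ by $a_{ij}$, so its only fixed point is given by $m_i=0$. The same holds with $i'$ in place of $i$, and the two fixed points differ because $\delta\neq0$. Both maps preserve $\mathcal V\cap\mathcal L$, so this set has at least two elements. If $a_{ij}\neq0$, then $\tau_{ij}$ permutes it. In that case $a_{ij}$ is a root of unity, and the fixed point is the centroid of the set. It follows that $a_{ij}a_{i'j}=0$.

By Lemma \ref{coset}, a suitable $i'$ exists for every $i$, which proves (a). If $S\cap(S-h)$ contained a non-collinear triple $s,s+i,s+i'$, we would have $h\in S'$ and $a_{ih}a_{i'h}\neq0$. This proves (b).

\medskip

For (c), suppose that the submatrix with rows $i\neq i'$ and columns $j\neq j'$ is zero. Then $m_i$ and $m_{i'}$ both take the value $-1$ on $u_j$ and $u_{j'}$. They are distinct and agree on $r_0$, so they differ at some $v\in\mathcal V$. Replacing $v$ by $\tau_{i'j'}v$, we may assume that $m_{i'}(v)=0$ and $m_i(v)=c\neq0$. Then
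$$(\tau_{i'j'}\tau_{ij})^tv=v+tc\,(u_j-u_{j'})$$
for all $t\geq0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{support}
If $|S|\geq3$, there are $s\in S$ and a generator $e$ of $\Z/N$ such that either $S=s+\{0,e,2e\}$ and $N\geq4$, or $S=s+\{0,e,2e,4e\}$ and $N=7$.
\end{lemma}
\begin{proof}
Suppose that three elements of $S$ are collinear, and let $E$ be the set of all $x$ for which $v_x$ lies in the plane they span. By Lemma \ref{coset}, $E$ is a coset of a subgroup $H$, and $S$ meets another coset $E'$, which is also collinear. Since $g(x)=\theta(v_x)$, if $g$ vanishes at two points of a collinear set, it vanishes on all of it. So $S$ misses at most one point of $E$ and at most one of $E'$, and it contains $E$ if $|H|=3$. For $h\in H\setminus\{0\}$, the set $S\cap(S-h)$ then contains two points of $E$ and a point of $E'$, contrary to Lemma \ref{local}(b).

So no three elements of $S$ are collinear, and $|S\cap(S-h)|\leq2$ for all $h\neq0$. This means that each row of $(a_{ij})$ has at most one non-zero entry. By Lemma \ref{local}(c), $|S|\leq4$.

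\medskip

Let $|S|=3$. For each $s\in S$, Lemma \ref{local}(c) gives $i,j\in S'$ with $s+i+j\in S$. Then either $S$ is an arithmetic progression, or $N$ is even and $s+N/2\in S$. The latter cannot hold for all $s$, since $|S|$ is odd. So $S=s+\{0,e,2e\}$, and $N\geq4$ because $|S\cap(S-e)|\leq2$.

Let $|S|=4$. By Lemma \ref{local}(c), no row of $(a_{ij})$ is zero, so every non-zero difference of elements of $S$ occurs exactly twice. Group the six $2$-subsets of $S$ by their difference up to sign. Each group has two members, except that a group with difference $N/2$ would have one. By parity, this exception does not occur.

If the members of some group were disjoint, then $S=x+\{0,i,j,i+j\}$. The differences $\pm i$ and $\pm j$ would account for two groups, forcing $i+j=\pm(i-j)$ and hence a difference of order two. So each of the three groups comes from a three-term arithmetic progression.

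Each element of $S$ lies in three $2$-subsets, so it is either an end of all three progressions, or the middle of one and an end of one. Exactly one element $s$ is of the first kind, and the progressions are $s,s+i,s+2i$ for $i\in S'$. Thus doubling permutes $S'$ without fixed points, and $S'=\{e,2e,4e\}$ with $7e=0$.

In both cases $e$ generates $\Z/N$, since the differences of elements of $S$ do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
We use two observations. First, a polynomial $\alpha+\beta z+\gamma z^m$ with $\alpha\beta\neq0$ has at most two distinct roots of a given modulus $\rho$, because they lie on $|z|=\rho$ and on $|\alpha+\beta z|=|\gamma|\rho^m$. So by Proposition \ref{rat},
\begin{itemize}
\item[($**$)] if the numerator $P$ of a series with a product rule divides such a trinomial, then $\deg P\leq2$.
\end{itemize}
Second, for $s\in S$ and $e\in\Z/N$, the series
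$$F_{s,e}=\frac1{g(s)}\sum_{r\geq0}g(s+er)z^r$$
has a product rule. To see this, represent $s$ and $e$ by integers with $0<s<e$. Its Toeplitz matrix is then $g(s)^{-1}(f_{s+ex-ey})_{x,y}$, a multiple of a submatrix of $T_F$.

\medskip

Suppose that $S=s+\{0,e,2e,4e\}$ and $N=7$. Then $F_{s,e}=R/(1-z^7)$, where $R=1+\alpha z+\beta z^2+\gamma z^4$ and $\alpha\beta\gamma\neq0$. By Lemma \ref{local}(a), the numbers $\beta/\alpha^2$, $\gamma/\beta^2$, $\alpha/\gamma^2$ are roots of unity, so $|\gamma|=1$. The roots of $R$ that cancel against $1-z^7$ have modulus $1$, and the others have a common modulus. Hence all four lie on the unit circle. Their sum is $0$, so by conjugation the sum of their reciprocals is $0$. But this sum is $-\alpha$, a contradiction.

Suppose that $S=s+\{0,e,2e\}$ and $N\geq4$. Then $F_{s,e}=R/(1-z^N)$, where $R=1+\alpha z+\beta z^2$, and $\alpha^2/\beta$ is a root of unity other than $1$ by Lemma \ref{local}(a). If the roots $z_1,z_2$ of $R$ had the same modulus, $\alpha^2/\beta=2+z_1/z_2+z_2/z_1$ would be real and non-negative. So $|z_1|\neq|z_2|$.

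For $N=4$, Lemma \ref{local}(a) also shows that $a_{2e,2e}=\beta^{-2}$ is a root of unity. Then $|z_1z_2|=1$, so neither root cancels, contrary to Proposition \ref{rat}. For $N\geq5$, consider
$$F_{s+e,e}=\frac{\alpha+\beta z+z^{N-1}}{\alpha(1-z^N)}.$$
The trinomial equals $R(z)/z$ whenever $z^N=1$, so at most one linear factor cancels. The remaining numerator has degree at least $N-2\geq3$, contrary to ($**$).

\medskip

By Lemma \ref{support}, we are left with $S=\{0,k\}$, where $0<k<N$ and $\gcd(k,N)=1$. The series
$$\sum_rf_{kr}z^r=1-g(0)+\sum_{t=1}^n\frac{c_t}{1-\zeta_t^kz}=\frac{1+g(k)z-(1-g(0))z^N}{1-z^N}$$
has a product rule and has $n$ distinct poles. If $g(0)\neq1$, it is finite and non-zero at infinity, so its numerator in lowest terms has degree $n\geq3$. This contradicts ($**$). Therefore $g(0)=1$ and $F=(1+g(k)z^k)/(1-z^N)$, which is of type (I).
\end{proof}

\begin{proof}[Proof of Corollary \ref{near}]
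Let $G=\{\pm q^i(1-q)^j\}$. The only algebraic numbers in $G_0$ are $0$ and $\pm1$. Passing to a reduced series keeps all minors in $G_0$, so by Proposition \ref{high} we may assume that $F$ is reduced of degree $2$. Use the notation of Section \ref{transfer}, and note that $a_i,b_i\in\Q(q)$. By Proposition \ref{two}, some power $A^N$ is a scalar $\tau$.

Suppose that $a_2\neq0$. The matrix $BA^{-1}=1-u\theta A^{-1}$ is not the identity, has eigenvalues $1$ and $a_2/b_2$, and has finite order in $\PGL_2(\CC)$. So $a_2/b_2=-1$ and $\theta A^{-1}u=2$. Then $f_N=2\tau$ and $f_{2N}=2\tau^2$, which gives $2=f_N^2/f_{2N}\in G$, a contradiction.

Hence $a_2=0$. The vector $\omega=u\wedge Au$ is non-zero, and $D^2\omega\neq0$ because $\theta$ and $\theta A$ are independent. Each of
$$\omega,\qquad A\omega=b_2\omega,\qquad u\wedge A^2u=-b_1\omega,\qquad u\wedge A^3u=(b_1^2-b_2)\omega$$
is the image of $1$ under a word in $A$ and $C$. Applying $D^2$ and Lemma \ref{word}, we see that $b_1^2/b_2$ and $b_1^2/b_2-1$ lie in $G_0$. They are algebraic since $A^N$ is scalar, so $b_1=0$ or $b_1^2=b_2$. If $b_1=0$, then $F$ is of type (I).

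Otherwise, rescale $z$ by $b_1^{-1}\in G$ to get $F=(1-cz)/(1+z+z^2)$. Then $f_2=c$, $-f_1=1+c$ and $f_3-f_1f_2=1+c+c^2$ lie in $G_0$. If $c$ were a non-constant rational function of $q$, it would take each of the four values $0,-1,e^{\pm2\pi i/3}$, and only at the three points $q=0,1,\infty$. So $c$ is constant, hence $c\in\{0,-1\}$, and $F$ is $(1-z)/(1-z^3)$ or $(1-z^2)/(1-z^3)$.
\end{proof}

\section{Final remarks}\label{final}

\subsection{} If the matrices \eqref{companion} are invertible and have no common eigenvalue, they generate the monodromy group of a Gauss hypergeometric equation, by a theorem of Levelt (see \cite{bh}). So these series of type (II) are enumerated by Schwarz's list \cite{sch} of hypergeometric equations with finite projective monodromy. For instance,
$$F=\frac{1+z+z^2}{1+\zeta z^2}$$
has a product rule exactly when $\zeta=0$ or $\zeta$ is a root of unity of order $2$, $3$, $4$, $5$ or $6$.

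Indeed, for $\zeta=0$ and for order $6$, the series is of type (I). In all other cases it is reduced of degree $2$. The matrices $A$ and $B$ have projective orders $2$ and $3$, and $BA^{-1}\neq1$ has eigenvalues $1$ and $1/\zeta$. Finiteness thus requires $\zeta$ to have finite order $m\geq2$. For $m\leq5$ the group is a quotient of the finite triangle group $(2,3,m)$, and $m=5$ gives the icosahedral group. For $m\geq7$ a finite group would have to be cyclic or dihedral, but such a group has order $6$ if it is generated by elements of orders $2$ and $3$.

\subsection{} Theorem \ref{class} concerns families with a generating function $\prod F(x_i)$, and it concerns Schur functions. We do not know the corresponding classification for the Hall-Littlewood and Macdonald versions of \eqref{general}. Also, our proof of Theorem \ref{main} uses the algebraic identity \eqref{general}. We have not constructed an involution on tableaux for general $k$ and $l$, as \cite{kon} does for $k=l=1$.

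\end{document}
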